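\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}
\begin{document}

\title{Predictability of the two-dimensional inverse cascade with known forcing}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The role of the small-scale forcing in the predictability of two-dimensional turbulence is studied without closure or scaling assumptions, for the spectrally truncated Navier--Stokes equation forced at wavenumber $k_f\to\infty$. It is proved that two flows driven by the same forcing have asymptotically the same error statistics as two flows driven by independent forcings. One of the flows must carry a random Galilean perturbation and a background noise, and both may vanish in the limit. Flows started from rest are shown to decorrelate completely, so that the error grows with the energy of the cascade itself. Finally, for stationary turbulence with a Kolmogorov spectrum, a lower bound proportional to $\varepsilon\delta^{-2}$ is obtained for the growth rate of errors caused by a uniform wind.
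\end{abstract}

\section{Introduction}

The inverse cascade of two-dimensional turbulence is a basic model for the loss of predictability in the atmosphere. Errors travel from small to large scales in a finite time (Lorenz 1969), and closure theory predicts an error energy $E_\Delta=G\varepsilon t$, where $\varepsilon$ is the energy flux (Leith and Kraichnan 1972). The corresponding finite size Lyapunov exponent is $\lambda(\delta)=A\varepsilon\delta^{-2}$ at error amplitude $\delta$ (Aurell et al.\ 1996).

Boffetta and Musacchio (2001) tested these laws by direct simulation and reached two conclusions. The first is that the laws hold, with $G\simeq4.1$. The second is that, once the error is in the inertial range, it grows in the same way whether the two flows are driven by the same realization of the random forcing or by independent ones. The second conclusion is what connects a twin experiment to a real forecast, in which the small scales are unknown. They attributed it to the locality of the cascade.

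Error growth has since been measured in three dimensions (Boffetta and Musacchio 2017, Berera and Ho 2018, Ge, Rolland and Vassilicos 2025). Its persistence under vanishing perturbations is now studied as the real butterfly effect, or spontaneous stochasticity (Palmer, D\"oring and Seregin 2014, Thalabard, Bec and Mailybaev 2020, Bandak et al.\ 2024, Valad\~ao et al.\ 2026). The evidence in these works comes from simulations, shell models and scaling arguments. On the rigorous side, a common forcing synchronizes two solutions at large viscosity (Mattingly 1999), while Galerkin truncations have a positive Lyapunov exponent at small viscosity (Bedrossian and Punshon-Smith 2024). The latter result concerns infinitesimal errors at fixed truncation. To our knowledge, no theorem compares the two forcing protocols for finite errors in the limit of a wide inertial range.

In this paper we prove the equivalence of the two protocols in that limit. It holds for the whole error spectrum and for the joint law of the errors at several times. Neither locality nor Kolmogorov scaling is assumed. The proof rests on random sweeping (Kraichnan 1964): to profit from the forcing, a forecast must know where it lands on the moving fluid, and a very small uncertainty in the wind destroys this information. The importance of small large-scale errors was stressed by Durran and Gingrich (2014). Our main estimate is a noise sensitivity statement in the spirit of Benjamini, Kalai and Schramm (1999). It uses hypercontractivity (Nelson 1973), a form of velocity averaging (Golse et al.\ 1988), and Bismut's (1981) integration by parts, applied with a control as in Hairer and Mattingly (2006).

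Section 2 defines the experiment and states the results. Section 3 contains the proofs. Section 4 gives the conclusions and the limits of what is proved.

\section{Statistical predictability and the forcing}

We work on the square of side $2\pi$ with periodic boundary conditions. Space averages are written $\langle\cdot\rangle$, expectations $\E$, and $\|u\|^2=(u,u)=\langle|u|^2\rangle$. Fix $\Lambda>1$ and let $k_f\ge2$. Let $H$ be the space of real, divergence-free, zero-mean fields with wavenumbers $|k|\le\Lambda k_f$, and let $\Pi$ be the orthogonal projection on $H$. The velocity, which may also have a uniform component, solves
\begin{equation}\label{ns}
du+[\Pi(u\cdot\nabla u)+\mathcal Du]\,dt=\sigma\,dW+\sigma\sqrt\eta\,dW',
\qquad \mathcal D=\nu(-\Delta)^q+\alpha ,
\end{equation}
for $0\le t\le T$. Here $q\ge1$, and $\alpha\ge0$ is the friction. For $\eta=0$ this is the kind of system integrated by a dealiased spectral code.

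The \emph{forcing} $W$ is a standard Brownian motion in a subspace $H_f\subset H$, spanned by the modes of a symmetric set of wavevectors in $k_f/2\le|k|\le k_f$. It injects energy at the fixed rate $\varepsilon=\frac12\sigma^2\dim H_f>0$. The \emph{background noise} $W'$ is an independent standard Brownian motion in $H$, and $0<\eta\le1$. For fixed constants $M$ and $0<b\le1/2$ we assume
\begin{equation}\label{regime}
\alpha,T\le M,\qquad \dim H_f\ge k_f^2/M,\qquad k_f^{\,b}\le\nu k_f^{2q}\le k_f^{1-b}.
\end{equation}
Thus $\sigma^2\le Ck_f^{-2}$, and the background injects at most $C\eta\varepsilon$. Keeping the Reynolds number at the forcing scale fixed, at any value, means $\nu k_f^{2q}\propto k_f^{2/3}$. This satisfies (\ref{regime}) for large $k_f$ with $b=1/4$. We put $\theta=b/(q+1)$. Constants $C$ depend only on $M,\varepsilon,\Lambda,b,q$.

The perturbed flow $u^{(2)}=u$ is the solution of (\ref{ns}) with
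\begin{equation}\label{init}
u(x,0)=V+u_*(x-a),\qquad u_*\in H,\quad \|u_*\|\le M,\quad\|\nabla u_*\|^2\le Mk_f^{2-\theta}.
\end{equation}
The field $u_*$ is given. The displacement $a$ and the wind $V$ are independent of each other and of the noises. They are uniform in squares of side $\gamma\le1$, centred at $0$ and at $V_0$ respectively, with $|V_0|\le M$. We shall see that (\ref{init}) covers typical stationary fields. Write
\[
V(t)=e^{-\alpha t}V,\qquad Y(t)=a+\int_0^tV(s)\,ds .
\]

The main result says that knowing the entire history of the forcing, including its future, removes a vanishing fraction of the uncertainty of the forecast.

\begin{theorem}\label{t1}
There is $c=c(b,q)>0$ with the following property. Let $F=f(u(t_1),\dots,u(t_m))$, where $f$ is $C^1$ and $L=\sum_j\sup\|\nabla_jf\|<\infty$. Then
\begin{equation}\label{main}
\Var\E[F\,|\,W]\le C\gamma^{-4}k_f^{-c\eta}\,\Var F+CL^2k_f^{-3+b/2}.
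\end{equation}
\end{theorem}

The small parameter of the problem is therefore
\[
\zeta=\big(\gamma^{-4}k_f^{-c\eta}+k_f^{-b/2}\big)^{1/2}.
\]
It tends to zero as $k_f\to\infty$ for fixed $\gamma$ and $\eta$. It also does so for vanishing perturbations, for example $\gamma=1/\ln k_f$ and $\eta=(\ln k_f)^{-1/2}$.

The reference flow $u^{(1)}$ may be any square-integrable random field that depends only on $W$ and on variables independent of $(W,W',a,V)$. It may start from $u_*$ or from any other field. In particular it may be the solution of the untruncated equation, with no background noise. This defines the experiment with \emph{identical forcing}. In the experiment with \emph{different forcing}, the $W$ that drives $u^{(1)}$ is replaced by an independent copy. With the usual normalization the error energy is
\[
E_\Delta(t)=\tfrac14\|u^{(2)}(t)-u^{(1)}(t)\|^2 .
\]
We write $E_\Delta(k,t)$ for the mean contribution of the wavenumber shell $[k,k+1)$.

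\begin{theorem}\label{t2}
The two experiments have the same error spectrum, in the sense that
\begin{equation}\label{spec}
\sum_{k\ge0}\big|E^{\rm id}_\Delta(k,t)-E^{\rm diff}_\Delta(k,t)\big|\le C\zeta\,\big(\E\|u^{(1)}(t)\|^2\big)^{1/2}.
\end{equation}
Moreover, let $E_j=\frac14\|P_j(u^{(2)}-u^{(1)})(t_j)\|^2$, $j=1,\dots,m$, where $P_j$ projects on any set of Fourier modes. For all $\lambda_j\ge0$,
\begin{equation}\label{lap}
\Big|\E^{\rm id}e^{-\sum\lambda_jE_j}-\E^{\rm diff}e^{-\sum\lambda_jE_j}\Big|\le C\zeta\Big(1+m\sum\lambda_j\Big)^{1/2}.
\end{equation}
\end{theorem}

If the mean energy of $u^{(1)}$ stays bounded, the laws of $(E_1,\dots,E_m)$ are tight. By (\ref{lap}) the two experiments then have the same limit laws as $\zeta\to0$. The fluctuations of the error agree, as well as its mean.

Theorem \ref{t1} also gives lower bounds on the error with identical forcing. The first concerns a cascade that develops from rest.

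\begin{theorem}\label{t3}
Let $u_*=0$ and $V_0=0$. Let $u^{(1)}$ solve (\ref{ns}) from rest, with the same $W$ and no background noise. Let $E^{(i)}(t)$ be the mean energy of the zero-mean part of $u^{(i)}$. For $k_f^{-1/2}\le t\le T$,
\begin{equation}\label{rest}
\E E_\Delta(t)=\tfrac14\E|V(t)|^2+\big(1+O(\zeta)\big)\,\frac{E^{(1)}(t)+E^{(2)}(t)}2 .
\end{equation}
\end{theorem}

Here the initial error is at most $\gamma^2$, yet the two flows are asymptotically uncorrelated at every positive time. If both develop an inverse cascade with energy $\varepsilon_ut+o(1)$, then
\[
\E E_\Delta(t)=\varepsilon_ut+o(1)\qquad(\gamma,\zeta\to0).
\]
This is the linear law with $G=1$ relative to the upscale flux $\varepsilon_u$. Reducing the perturbation does not delay it.

The second bound concerns stationary turbulence. Let $S_2(y)=\E\|u_*(\cdot+y)-u_*\|^2$.

\begin{theorem}\label{t4}
Fix $\alpha>0$ and draw $u_*$ from a stationary measure of (\ref{ns}) on $H$. Let $u^{(1)}$ solve (\ref{ns}) from $u_*$, with the same $W$ and its own background noise. As $\zeta\to0$, uniformly in $t\le T$,
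\begin{equation}\label{stat}
\E E_\Delta(t)\ge\tfrac14\E|V(t)|^2+\tfrac18\E S_2(Y(t))-o(1).
\end{equation}
\end{theorem}

To interpret (\ref{stat}), let $\gamma\to0$ and assume the Kolmogorov form $S_2(y)=C_2(\varepsilon|y|)^{2/3}$. The amplitude $(2\E E_\Delta)^{1/2}$ starts at $\delta=|V_0|/\sqrt2$. Up to corrections of relative order $\alpha t$, its square is at least $\delta^2+\frac14C_2(\varepsilon|V_0|t)^{2/3}$. The time $T_r$ in which it grows by a factor $r$ therefore satisfies
\begin{equation}\label{fsle}
\frac{\ln r}{T_r}\ge\sqrt2\,\ln r\left(\frac{C_2}{4(r^2-1)}\right)^{3/2}\frac{\varepsilon}{\delta^2}.
\end{equation}
This is the scaling of the finite size Lyapunov exponent, as a lower bound. It refers to the mean error produced by a uniform wind, so its constant should not be identified with the measured $A$.

\section{Analysis of the error growth}

The proof of Theorem \ref{t1} has three steps. We first show that on the length and time scale $1/k_f$ the flow is close to a uniform motion with an uncertain velocity. Next we show that a field which is a polynomial of low degree in $W$ averages out along such a motion. A change of the forcing by such a field can then be cancelled by a much smaller change of the background noise, which implies that $F$ is almost uncorrelated with polynomials of low degree. High degrees are suppressed directly by the background noise.

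We use the notation
\[
p=2+\theta/4,\qquad R=k_f^{\theta/24},\qquad\tau=R/k_f,\qquad \tn{g}^2=\E\int_0^T\|g(t)\|^2dt .
\]
Since $\theta\le1/4$, we have $2/p\ge7/8$. Let $X_{s,t}(x)$ be the position at time $t$ of the fluid particle of $u$ located at $x$ at time $s$. These maps preserve area. A field $\varphi(x)$ that is a functional of the path $u$ is called \emph{covariant} if translating $u$ translates $\varphi$.

\subsection{One-point statistics}

\begin{lemma}\label{l1}
For every point $x$, every covariant $\varphi\ge0$, every Borel set $B\subset\mathbb R^2$ and $0\le s\le t\le T$,
\begin{align}
&\E\varphi(x)\le C\gamma^{-2}\,\E\langle\varphi\rangle,\qquad \mathbb P(u(x,t)\in B)\le C\gamma^{-4}|B|,\label{hom}\\
&\E\|u(t)\|^2\le C,\qquad \big(\E\langle|\nabla u(t)|^p\rangle\big)^{1/p}\le Ck_fR^{-2},\label{grad}\\
&\E\big\langle|u(X_{s,t}(\cdot),t)-u(\cdot,s)|\big\rangle\le CR^{-8}\big(1+k_f(t-s)\big).\label{lag}
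\end{align}
\end{lemma}

\begin{proof}
Define $\tilde u$ by
\begin{equation}\label{gal}
u(x,t)=V(t)+\tilde u(x-Y(t),t).
\end{equation}
It solves (\ref{ns}) from $u_*$, with the increments of both noises translated by $Y(t)$. Translations are orthogonal maps of $H$ and of $H_f$. Given $(a,V)$, the translated noises are therefore again independent standard Brownian motions. Hence $\tilde u$ is independent of $(a,V)$.

It follows that $u$ is the translate by $a$ of a field independent of $a$. Since $a$ has density at most $\gamma^{-2}$, the first bound in (\ref{hom}) follows. The density of $(a,V)$ is at most $\gamma^{-4}$, so
\[
\mathbb P(u(x,t)\in B)\le\gamma^{-4}\,\E\int_{[0,2\pi)^2}\!dy\int_{\mathbb R^2}\!dV\,\mathbf 1\{e^{-\alpha t}V+\tilde u(y,t)\in B\}=4\pi^2e^{2\alpha t}\gamma^{-4}|B| .
\]

The truncated nonlinearity conserves energy and enstrophy. The total energy input is at most $C$, so It\^o's formula bounds each moment of $\|\tilde u(t)\|$ uniformly in $k_f$. For $Z=\E\|\nabla\tilde u\|^2$, H\"older's inequality gives
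\[
Z^{q+1}\le(\E\|\tilde u\|^2)^q\;\E\|(-\Delta)^{(q+1)/2}\tilde u\|^2 .
\]
The enstrophy balance then yields $Z'\le-\nu Z^{q+1}/C+Ck_f^2$. By (\ref{regime}) and (\ref{init}),
\begin{equation}\label{ens}
Z(t)\le\max\big\{Z(0),\,C(k_f^2/\nu)^{1/(q+1)}\big\}\le Ck_f^{2-\theta}.
\end{equation}
In $H$ we have $\|\nabla\tilde u\|\le Ck_f\|\tilde u\|$ and $\sup_x|\nabla\tilde u|\le Ck_f^2\|\tilde u\|$. Thus
\[
\E\langle|\nabla u|^p\rangle\le Ck_f^{2p-3}\,\E\big[\|\tilde u\|^{p-1}\|\nabla\tilde u\|\big]\le Ck_f^{2p-2-\theta/2}=Ck_f^{p-\theta/4}.
\]
As $p\le3$, this proves (\ref{grad}).

For (\ref{lag}), let $\Phi$ be a smooth low-pass filter, equal to $1$ for $|k|\le k_f/2$ and to $0$ for $|k|\ge k_f$. By (\ref{ens}), $\E\|u-\Phi u\|\le Ck_f^{-\theta/2}$. Along a trajectory, $\Phi u$ has the drift
\[
u\cdot\nabla\Phi u-\Phi\Pi(u\cdot\nabla u)-\mathcal D\Phi u
\]
and a martingale part with variance at most $C(t-s)$. The operator $\Phi\Pi$ is a sum of $O(\ln k_f)$ smooth dyadic multipliers, so its norm on $L^1$ is at most $C\ln k_f$. By Cauchy--Schwarz and (\ref{ens}), the mean $L^1$ norm of the drift is at most
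\[
Ck_f^{1-\theta/2}\ln k_f+Ck_f^{1-b}\le Ck_f^{1-\theta/3}.
\]
Area preservation lets us use these bounds along trajectories. Finally $(t-s)^{1/2}\le k_f^{-1/2}(1+k_f(t-s))$ and $k_f^{-\theta/3}=R^{-8}$, which gives (\ref{lag}).
\end{proof}

\subsection{Averaging by sweeping}

A random variable has \emph{degree} $n$ if it belongs to the sum of the Wiener chaoses of $W$ of orders $0,\dots,n$. For such a variable $U$ and $\ell\ge2$, hypercontractivity states that $(\E|U|^\ell)^{2/\ell}\le(\ell-1)^n\,\E|U|^2$ (Nelson 1973; Janson 1997, Chapter 5). Take $\ell=2p/(p-2)$ and apply H\"older's inequality. For any random variable $\varphi$, however it depends on $U$, we obtain
\begin{equation}\label{hyp}
\E\big[|U|^2\varphi^2\big]\le\Gamma^n\,\E|U|^2\,(\E|\varphi|^p)^{2/p},\qquad\Gamma=\frac{p+2}{p-2}.
\end{equation}
Summing over components, this also holds for vector $U$.

Let $g(t)\in H_f$ be adapted to $W$, with $\tn g<\infty$ and with $g(x,t)$ of degree $n$. Extend it by zero outside $[0,T]$. Its averages along trajectories are
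\[
\bar g(x,t)=\frac1\tau\int_{t-\tau}^tg(X_{t,s}(x),s)\,ds,\qquad
g^*(x,t)=\frac1\tau\int_{t-\tau}^t|g(X_{t,s}(x),s)|\,ds .
\]
Area preservation gives $\tn{g^*}\le\tn g$. For a covariant field $\varphi(x,t)\ge0$ we also have
\begin{equation}\label{transfer}
\tn{\varphi g^*}^2\le C\Gamma^n\gamma^{-2}\,\tn g^2\,\sup_t\big(\E\langle\varphi(\cdot,t)^p\rangle\big)^{2/p}.
\end{equation}
Indeed, Cauchy--Schwarz in $s$ and the substitution $y=X_{t,s}(x)$ bound the left side by
\[
\frac1\tau\int_0^Tdt\int_{t-\tau}^tds\;\Big\langle\E\big[|g(y,s)|^2\varphi(X_{s,t}(y),t)^2\big]\Big\rangle .
\]
Apply (\ref{hyp}) at fixed $y,s,t$. Then apply (\ref{hom}) to the covariant field $y\mapsto\varphi(X_{s,t}(y),t)^p$, whose space average is $\langle\varphi(\cdot,t)^p\rangle$. This proves (\ref{transfer}).

We also need a smooth projection. Let $S$ be the multiplier $\chi(|k|/k_f)(I-k\otimes k/|k|^2)$, where $0\le\chi\le1$ is smooth, equals $1$ on $[1/2,1]$ and is supported in $[1/4,\Lambda]$. Then $S$ maps $L^2$ into $H$, has norm at most $1$, and is the identity on $H_f$. It acts by convolution with a rescaled Schwartz kernel $K$ on $\mathbb R^2$. With the integrable function $\psi(y)=k_f^2(1+k_f|y|)^{-3}$,
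\begin{equation}\label{ker}
|K(y)|+|y|\,|\nabla K(y)|+k_f^{-1}\sup_{|y'|\le2/k_f}|\nabla K(y+y')|\le C\psi(y).
\end{equation}

\begin{lemma}\label{l2}
$\tn{\bar g}^2\le C\Gamma^n\gamma^{-4}R^{-1/4}\,\tn g^2$.
\end{lemma}

\begin{proof}
Put $\kappa=R^{-2}$. Call $(x,t)$ \emph{regular} if $|u(x,t)|\le R^{1/4}$ and
\[
|X_{t,s}(x)-x+(t-s)u(x,t)|\le\kappa\tau\qquad\text{for }\max(t-\tau,0)\le s\le t .
\]
The left side is at most $\int|u(X_{t,s'}(x),s')-u(x,t)|\,ds'$ over this time interval. By (\ref{lag}), the expected space average of this integral is at most $C\tau R^{-7}$. Markov's inequality and (\ref{grad}) show that the expected fraction of irregular points is at most $C(R^{-5}+R^{-1/2})$. By (\ref{transfer}), they contribute at most $C\Gamma^n\gamma^{-2}R^{-7/16}\tn g^2$ to $\tn{\bar g}^2$.

At a regular point, let $\beta(x,t)$ be a point of the lattice $\kappa\mathbb Z^2$ nearest to $u(x,t)$. For each fixed $\beta$ define
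\[
g_\beta(x,t)=\frac1\tau\int_{t-\tau}^tg(x-(t-s)\beta,s)\,ds ,
\]
which has degree $n$. The trajectory stays within $2\kappa\tau=2/(Rk_f)$ of the straight line with velocity $\beta(x,t)$. Since $g=K*g$, (\ref{ker}) gives
\[
|\bar g-g_{\beta(x,t)}|(x,t)\le\frac CR\,\frac1\tau\int_{t-\tau}^t(\psi*|g|)(X_{t,s}(x),s)\,ds .
\]
This difference contributes at most $CR^{-2}\tn g^2$.

It remains to estimate $g_{\beta(x,t)}$. By (\ref{hom}), the event that $(x,t)$ is regular and $\beta(x,t)=\beta$ has probability at most $C\gamma^{-4}\kappa^2$. Applying (\ref{hyp}) to its indicator, we bound the remaining contribution by
\begin{equation}\label{sum}
C\Gamma^n\gamma^{-4}\kappa^{7/4}\sum_{\beta\in\kappa\mathbb Z^2,\ |\beta|\le R^{1/4}+1}\tn{g_\beta}^2 .
\end{equation}
In the Fourier variables $(k,\omega)$ of $(x,t)$, the map $g\mapsto g_\beta$ has a multiplier of modulus $|\sin\xi/\xi|$, where $\xi=(\omega+k\cdot\beta)\tau/2$. For a forced wavevector, one component of $k$ has modulus at least $k_f/3$. Along a row of the lattice in that direction, $\xi$ advances in steps of at least $\kappa R/6$. The sum of $(\sin\xi/\xi)^2$ over the row is therefore at most $C/(\kappa R)$. There are at most $CR^{1/4}/\kappa$ rows. By Plancherel's theorem the sum in (\ref{sum}) is at most $CR^{13/4}\tn g^2$. Since $\kappa^{7/4}=R^{-7/2}$, the lemma follows.
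\end{proof}

\subsection{Compensation of the forcing}

Let
\[
\mathcal Lv=\partial_tv+\Pi(u\cdot\nabla v+v\cdot\nabla u)+\mathcal Dv
\]
be the linearization of (\ref{ns}). Its exact solutions may grow very rapidly. We avoid estimating them by constructing an approximate solution with a short memory.

\begin{lemma}\label{l3}
For $g$ as above there are adapted processes $v,w$ in $H$, with $v(0)=0$ and $\mathcal Lv=g+w$, such that
\[
\tn w^2\le C\Gamma^n\gamma^{-4}R^{-1/4}\,\tn g^2,\qquad\sup_t\E\|v(t)\|^2\le\tau\,\tn g^2 .
\]
\end{lemma}

\begin{proof}
Set $v=Sz$, where
\[
z(x,t)=\int_{t-\tau}^t\Big(1-\frac{t-s}\tau\Big)\,g(X_{t,s}(x),s)\,ds .
\]
This field is adapted and satisfies $|z|\le\tau g^*$. Area preservation and Cauchy--Schwarz give the bound on $v$. Differentiation along trajectories gives $\partial_tz+u\cdot\nabla z=g-\bar g$. Since $Sg=g$ and $\Pi S=S$, we find $\mathcal Lv=g+w$ with
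\[
w=-S\bar g+\Pi J+\mathcal Dv,\qquad J=u\cdot\nabla Sz-S(u\cdot\nabla z)+v\cdot\nabla u .
\]
Lemma \ref{l2} bounds the first term. By (\ref{regime}), $\tn{\mathcal Dv}\le Ck_f^{1-b}\tau\tn g\le CR^{-1}\tn g$.

For $J$ we use the commutator identity of DiPerna and Lions (1989), which follows from $\nabla\cdot u=0$:
\[
[u\cdot\nabla Sz-S(u\cdot\nabla z)](x)=\int_{\mathbb R^2}\big[(u(x)-u(x-y))\cdot\nabla K(y)\big]\,z(x-y)\,dy .
\]
Together with (\ref{ker}), it gives
\[
|J(x)|\le C\tau\int\psi(y)\,(\varphi_yg^*)(x-y)\,dy,\qquad
\varphi_y(x)=|\nabla u(x+y)|+\int_0^1|\nabla u(x+\mu y)|\,d\mu .
\]
Each $\varphi_y$ is covariant, and $(\E\langle\varphi_y^p\rangle)^{1/p}\le Ck_fR^{-2}$ by (\ref{grad}). Minkowski's inequality and (\ref{transfer}) yield
\[
\tn J^2\le C\Gamma^n\gamma^{-2}(\tau k_fR^{-2})^2\,\tn g^2=C\Gamma^n\gamma^{-2}R^{-2}\,\tn g^2 .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{t1}]
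Write $\E[F|W]-\E F=\sum_{j\ge1}Q_j$, where $Q_j$ lies in the $j$th Wiener chaos of $W$.

Consider first the high orders. Let $P_f$ project on $H_f$. The solution depends on $(W,P_fW')$ only through the standard Brownian motion
\[
W^+=(W+\sqrt\eta\,P_fW')/\sqrt{1+\eta}.
\]
Its other inputs are independent of $(W,W^+)$. Hence $\E[F|W]=\E[\,\E[F|W^+]\,|W]$. The correlation between $W$ and $W^+$ is $\rho=(1+\eta)^{-1/2}$. By Mehler's formula, conditioning on $W$ multiplies the norm of the $j$th chaos component by $\rho^j$. Therefore
\begin{equation}\label{high}
\sum_{j>n}\E Q_j^2\le(1+\eta)^{-(n+1)}\Var F .
\end{equation}

For the low orders, write $Q=\sum_{j=1}^nQ_j$ as an It\^o integral $\int_0^T(h,dW)$. The integrand $h$ is adapted to $W$, takes values in $H_f$ and has degree $n$. Moreover
\[
\tn h^2=\E Q^2=\E[FQ].
\]
Apply Lemma \ref{l3} to $g=\sigma h$ and put $h'=w/(\sigma\sqrt\eta)$. Then $\mathcal Lv=\sigma h+\sigma\sqrt\eta\,h'$. Thus $v$ is the derivative of $u$ when $(dW,dW')$ is shifted in the direction $(h\,dt,h'dt)$.

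We now use Gaussian integration by parts. If $F$ has a square-integrable Malliavin derivative, its mean derivative in an adapted square-integrable direction equals the mean of $F$ times the corresponding It\^o integral (Nualart 2006, Section 1.3). This applies here, conditionally on $(a,V)$. Indeed, the system is finite dimensional and its Jacobian is bounded by $\exp(Ck_f^2\int_0^T\|\tilde u\|dt)$. This bound has all moments, because the energy balance gives $\sup_t\|\tilde u\|^2$ a finite exponential moment. We obtain
\[
\E[FQ]+\E\Big[F\int_0^T(h',dW')\Big]=\E\sum_j(\nabla_jf,v(t_j)).
\]
The stochastic integral has mean zero, so
\[
\tn h^2\le(\Var F)^{1/2}\,\tn{h'}+L\sigma\tau^{1/2}\,\tn h .
\]
Insert the bound of Lemma \ref{l3}, divide by $\tn h$ and square. This gives
\begin{equation}\label{low}
\E Q^2\le C\eta^{-1}\Gamma^n\gamma^{-4}R^{-1/4}\Var F+CL^2Rk_f^{-3}.
\end{equation}

Choose $n=\lfloor\ln R/(8\ln\Gamma)\rfloor$ and $c=\theta/(384\ln\Gamma)$. Since $\ln(1+\eta)\ge\eta/2$, the factor in (\ref{high}) is at most $k_f^{-c\eta}$. If $\eta\ge1/\ln k_f$, then
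\[
\eta^{-1}\Gamma^nR^{-1/4}\le R^{-1/8}\ln k_f\le CR^{-1/16}\le Ck_f^{-c\eta}.
\]
As $R\le k_f^{b/2}$, adding (\ref{high}) and (\ref{low}) proves (\ref{main}). If $\eta<1/\ln k_f$, then $k_f^{-c\eta}\ge e^{-c}$, and (\ref{main}) follows from $\Var\E[F|W]\le\Var F$.
\end{proof}

\subsection{Identical and different forcing}

With identical forcing the two flows are independent given $W$. With different forcing they are independent, and they have the same marginal laws as before. For observables $F$ of $u^{(2)}$ and $F'$ of $u^{(1)}$ we therefore have
\begin{equation}\label{cov}
\big|\E^{\rm id}[FF']-\E^{\rm diff}[FF']\big|=\big|\operatorname{Cov}(\E[F|W],F')\big|\le\big(\Var\E[F|W]\;\Var F'\big)^{1/2}.
\end{equation}

\begin{proof}[Proof of Theorem \ref{t2}]
Let $u_i$ be the coordinates of $u(t)$ in a real orthonormal Fourier basis of $H$. There are at most $Ck_f^2$ of them, so Theorem \ref{t1} gives
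\begin{equation}\label{modes}
\sum_i\Var\E[u_i|W]\le C\gamma^{-4}k_f^{-c\eta}\,\E\|\tilde u(t)\|^2+Ck_f^{-1+b/2}\le C\zeta^2 .
\end{equation}
The uniform component of $u$ is independent of $W$. The two error spectra thus differ only through the cross terms $\E[u_iu_i^{(1)}]$. Now (\ref{spec}) follows from (\ref{cov}), (\ref{modes}) and Cauchy--Schwarz.

For (\ref{lap}), let $\xi_1,\dots,\xi_m$ be independent Gaussian white noises on $L^2$, and set
\[
F_\xi(u)=\exp\Big(i\sum_j\sqrt{\lambda_j/2}\,\big(\xi_j,P_ju(t_j)\big)\Big).
\]
Averaging over $\xi$ gives
\[
e^{-\sum\lambda_jE_j}=\E_\xi\big[F_\xi(u^{(2)})\,\overline{F_\xi(u^{(1)})}\big].
\]
On $\mathbb R^2\oplus H$, the real and imaginary parts of $F_\xi$ are bounded by $1$ and have $\E_\xi L^2\le Cmk_f^2\sum\lambda_j$. Apply Theorem \ref{t1} and (\ref{cov}) at fixed $\xi$, and then average.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t3}]
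The energy balance gives
\[
\frac{dE^{(2)}}{dt}\ge\varepsilon-2\big(\Lambda^{2q}k_f^{1-b}+\alpha\big)E^{(2)} .
\]
Hence $E^{(2)}(t)\ge k_f^{-1+b}/C$ for $t\ge k_f^{-1/2}$. The sum in (\ref{modes}) is then at most $C\zeta^2E^{(2)}$.

The law of $u^{(1)}$ is translation invariant and its space average vanishes, so $\E u^{(1)}=0$. By (\ref{cov}),
\[
|\E(u^{(1)},u^{(2)})|\le C\zeta\,(E^{(1)}E^{(2)})^{1/2}.
\]
Expanding the square in $E_\Delta$ gives (\ref{rest}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{t4}]
Since $\alpha>0$ is fixed, the stationary energy balance and its higher-moment version give $\E\|u_*\|^4\le C_\alpha$. The stationary enstrophy balance gives $\E\|\nabla u_*\|^2\le C_\alpha k_f^{2-\theta}$, as in (\ref{ens}). Thus $u_*$ satisfies (\ref{init}) with a constant $M'$ outside an event of probability $O(1/M')$. That event contributes $O(M'^{-1/2})$ to $\E E_\Delta$. On its complement we apply (\ref{spec}) conditionally on $u_*$. The exponent $c$ does not depend on $M'$. Letting $\zeta\to0$ and then $M'\to\infty$, we see that the two experiments have the same mean error up to $o(1)$.

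It is now enough to treat different forcing. Given $u_*$, the fields $u^{(1)}$ and $\tilde u$ are independent and have the same law. Let $m(t)$ be their common conditional mean. For the Fourier coefficients put $e_k=\E|\hat u_{*,k}|^2$ and $\mu_k=\E|\hat m_k(t)|^2$. Stationarity and Jensen's inequality give $0\le\mu_k\le e_k$. By (\ref{gal}),
\[
\E^{\rm diff}E_\Delta(t)=\tfrac14\E|V(t)|^2+\tfrac12\sum_k\big(e_k-\mu_k\,\E\cos(k\cdot Y(t))\big).
\]
For every angle $\phi$ we have $e_k-\mu_k\cos\phi\ge\frac12e_k(1-\cos\phi)$. Since $S_2(y)=2\sum_ke_k(1-\cos k\cdot y)$, this proves (\ref{stat}).
\end{proof}

\section{Conclusion}

We have proved that, in the limit of small forcing scale, a slightly perturbed two-dimensional flow loses its correlation with the realization of its forcing. The equivalence of identical and different forcing, observed by Boffetta and Musacchio (2001) for the inertial-range error growth, thus holds for the whole error spectrum and for the fluctuations of the error. The only inputs are Galilean invariance, incompressibility and the balances of energy and enstrophy. The conclusion therefore does not depend on the spectral slope or on the absence of intermittency. For flows started from rest it gives complete decorrelation under vanishing perturbations. In the stationary state it gives the lower bound (\ref{stat}).

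Several questions are not settled here. We have not derived the stationary constant $G\simeq4$, nor the linear law for a general initial error. Theorems \ref{t1}--\ref{t4} do not assume an inverse cascade, but they do not prove that one exists. The linear law after (\ref{rest}) and the scaling (\ref{fsle}) use its observed energy growth and spectrum. The proof needs the Galilean perturbation, the background noise and a truncation at a fixed multiple of $k_f$ for the perturbed flow. It does not cover $\gamma=0$ or $\eta=0$. Finally, the exponent $c$ is very small, so the estimates identify the limit but are not useful at the resolution of present simulations.

\end{document}
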